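\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{section}{part}
\renewcommand{\thepart}{\Roman{part}}
\renewcommand{\thesection}{\thepart.\arabic{section}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sph}{\mathbf{Sph}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\FRep}{\mathbf{FRep}}
\newcommand{\tb}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\pH}{{}^pH^0}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
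\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\title[Twisted factorizable Satake equivalence]
{The twisted factorizable Satake equivalence\\ via a sheaf of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reich's twisted Satake equivalence concerns spherical perverse sheaves on the
Beilinson--Drinfeld grassmannian, twisted by a symmetric factorizable gerbe. It
identifies them with twisted perverse sheaves on powers of the curve that carry a
factorizable action of a dual group.

We give a short proof, for every such gerbe and every coefficient field of
characteristic zero. The fiber functor is representable over the base. Spherical
sheaves are therefore modules over a constructible sheaf of algebras, which can be
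computed one stalk at a time. Convolution is handled by translating one factor.
The proof does not use nearby cycles, local acyclicity, the decomposition theorem,
parity vanishing, parabolic fiber functors or the classification of gerbes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a new proof of the twisted factorizable Satake equivalence
(Theorem~\ref{main}), which is due to Reich \cite[Theorem IV.8.3]{Re}. That
theorem joins the geometric Satake equivalence \cite{MV} to its twisted form
\cite{FL} and to its factorizable form \cite[Theorem 2.6]{Ga}.

Let $G$ be a connected complex reductive group, $X$ a smooth complex curve and $k$
a field of characteristic zero. A symmetric factorizable $k^\times$-gerbe $\cG_n$
on the grassmannians over the powers $X^n$ has a quadratic form $Q$, and $Q$
defines a split reductive $k$-group $\check G_Q$. The theorem is an equivalence
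\[
 \Sph(\cG_n)\cong \cZ_n\otimes\FRep_n(\check G_Q)
\]
that respects outer convolution. It covers all spherical perverse sheaves, with
arbitrary singularities along $X^n$, and $Q$ may take values of infinite order. We
prove it in this generality, using three devices.

The first is a \emph{sheaf of algebras}. The fiber functor has a left adjoint of
the form $M\mapsto P\otimes M$, so spherical sheaves are modules over $\cEnd(P)$.
Unlike a perverse sheaf, this is an ordinary sheaf, and its stalks are given by
the Satake equivalence at a point. This replaces gluing by vanishing cycles. Over
a point $P$ goes back to \cite[\S11]{MV}, and Fargues--Scholze \cite[\S VI.10]{FS}
use the same adjunction for locally acyclic sheaves.

The second is \emph{translation}, a variant of Beilinson and Drinfeld's fusion. If
one factor of a convolution is translated by a small parameter, the fiber functor
of the result does not depend on the parameter. Statements about convolution thus
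reduce to the case of disjoint supports, for arbitrary sheaves.

The third is \emph{monodromy along circles} in the adjoint torus, an elementary
form of Zhao's use of the adjoint group \cite{Zh}. It restricts the weights of the
standard sheaves. A short Lie algebra argument then finds the roots of the dual
group, and semisimplicity follows afterwards by an argument of
Frenkel--Gaitsgory--Vilonen \cite[\S6.1]{FGV}.

The category $\Sph(\cG_n)$ is defined by means of an equivariance structure on the
gerbe, so that structure is part of the statement. We use only its defining
properties, and no lemma of \cite{Re}. Part~\ref{connections} compares the proof
with earlier ones.

\part{Prelude on factorizable gerbes}

In this part we fix the setting and make the few computations with gerbes that the
proof requires.

\section{The grassmannian and its gerbes}\label{setting}

We use the classical topology. Let $B,B'$ be opposite Borel subgroups with
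$B\cap B'=T$, and let $\Lambda=X_*(T)$. The fiber functor will be defined with
$B$. It is convenient to call the roots of $B'$ positive; their sum is $2\rho$.

Let $\Gr_n\to X^n$ be the Beilinson--Drinfeld grassmannian, with the action of the
arc group $L^+G$. Its fiber at a point with $m$ distinct coordinates is $\Gr^m$,
where $\Gr=G(\C(\!(t)\!))/G(\C[\![t]\!])$. Over each \emph{diagonal stratum} of
$X^n$, where the pattern of equal coordinates is fixed, it is locally a product.
Fix a faithful representation of $G$, and let $Y_d\subset\Gr_n$ be the locus where
the zeros and poles of the trivialization are bounded by $d\sum x_i$. Then $Y_d$
is projective over $X^n$ and factorizes. The group $L^+G$ acts on it through a
smooth quotient of finite type with connected fibers and contractible kernel.
Equivariance always refers to such a quotient.

All gerbes are $k^\times$-gerbes. We view a section of a gerbe as a twisted local
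system of rank one, so the ratio $\sigma/\sigma'$ of two sections is an ordinary
local system. The data in the theorem are as follows.
\begin{itemize}
\item[(G1)] Gerbes $\cG_n$ on $\Gr_n$ that are \emph{symmetric factorizable}. That
is, they are coherently compatible with permutations, with restriction to
diagonals, and with $\Gr_{n+m}\cong\Gr_n\times\Gr_m$ over the \emph{disjoint
locus}, where no $x_i$ equals any $y_j$.
\item[(G2)] $L^+G$-equivariance structures, compatible with (G1) and trivial on
the unit section.
\item[(G3)] These are \emph{strongly factorizable}. That is, the equivalence
$\mathrm m^*\cG_{n+m}\cong\cG_n\tb\cG_m$ extends from the disjoint locus to the
whole convolution diagram $\mathrm m\colon\widetilde\Gr_{n,m}\to\Gr_{n+m}$.
\end{itemize}
Reich shows that (G1) admits exactly one such equivariance \cite[\S III.2]{Re}.
Our proof applies to whichever one is given. The extension in (G3) is unique,
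hence equivariant and associative. Indeed, removing the divisors $x_i=y_j$ does
not locally disconnect the convolution diagram, as one sees by translating $y$.

For a complex analytic space $S\to X^n$, let $\mathbf D(S)$ be the bounded,
constructible, equivariant, twisted derived category of $\Gr_n\times_{X^n}S$. Its
objects are required to be supported in some $Y_d$, locally on $S$. Let $\Sph(S)$
be its perverse heart. We allow analytic stratifications until the last step of
the proof.

Besides the usual sheaf operations, Tannakian duality and the structure theory of
reductive groups, we use the following facts.
\begin{itemize}
\item[(A)] For $\lambda$ dominant, the orbit $\Gr^\lambda$ of $t^\lambda$ has
dimension $\pair{2\rho}{\lambda}$, and its closure is
$\bigcup_{\mu\le\lambda}\Gr^\mu$. The stabilizer of $t^\lambda$ is connected, with
maximal torus $T$. The semi-infinite orbits $\Gr_B^\nu$ and $\Gr_{B'}^\nu$ meet
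$\Gr^\lambda$ only if $t^\nu\in\overline{\Gr^\lambda}$, and then in dimensions
$\pair{\rho}{\lambda-\nu}$ and $\pair{\rho}{\lambda+\nu}$ respectively
\cite[\S2 and Theorem 3.2]{MV}. Over any base, $\Gr_T$, $\Gr_B$ and $\Gr_{B'}$ are
the fixed, attracting and repelling loci of a regular antidominant cocharacter.
\item[(B)] If $\Sigma$ is a polydisc, pullback identifies complexes on $Z$ with
the complexes on $Z\times\Sigma$ that are locally constant along $\Sigma$
\cite[Proposition 2.7.8]{KS}. It also identifies gerbes on the two spaces.
\item[(C)] Let $\mathbb R_{>0}$ act on a vector bundle $\pi$ with positive
weights, and let $i$ be the zero section. Then $\pi_*\cong i^*$ and
$i^!\cong\pi_!$ on complexes that are locally constant along the orbits
\cite[Proposition 3.7.5]{KS}.
\end{itemize}

\section{The quadratic form}

Over $X^n$, the space $\Gr_T$ is a union of copies of $X^n$ labelled by
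$\Lambda^n$. Let $D\subset X$ be a disc, and let $\ell_\lambda$ be a section of
$\cG_1$ on the copy of $D$ labelled $\lambda$. Define $\kappa(\lambda,\mu)$ to be
the monodromy of $(\ell_\lambda\boxtimes\ell_\mu)/\sigma$ about the diagonal,
where $\sigma$ is a section of $\cG_2$ over all of $D^2$. By (G1), $\cG_2$
descends to the symmetric square. Define $Q(\lambda)$ to be the monodromy of
$\ell_\lambda^{(2)}/\sigma$ about the discriminant, where now $\sigma$ is a
section over $D^{(2)}$. (The opposite convention inverts $Q$ and affects nothing
below.)

By factorization, $\ell_{\lambda_1}\boxtimes\dots\boxtimes\ell_{\lambda_n}$ has
monodromy $\kappa(\lambda_i,\lambda_j)$ about $x_i=x_j$. Carry one point around a
close pair, and then let the pair collide. This shows that the symmetric form
$\kappa$ is bilinear. Exchanging two close pairs in the same way gives the first
of the identities
\[
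 Q(\lambda+\mu)=Q(\lambda)Q(\mu)\kappa(\lambda,\mu),\qquad
 Q(\lambda)^2=\kappa(\lambda,\lambda).
\]
The second holds because $D^2\to D^{(2)}$ is a branched double cover. So $Q$ is
quadratic. Let $\Lambda_Q$ be the kernel of $\kappa$. On it we have
$Q=(-1)^\epsilon$ for a homomorphism $\epsilon\colon\Lambda_Q\to\Z/2$.

\subsection*{Monodromy along circles}

Let $a\colon S^1\times Y\to Y$ be an action on a space with a gerbe $\cG$, and
suppose we are given an equivalence $a^*\cG\cong\pr^*\cG$. If $\sigma$ is a
section over a connected invariant subspace, the local system
$a^*\sigma/\pr^*\sigma$ has a constant monodromy $\chi(\sigma)$ along $S^1$. If
the subspace contains a fixed point $y$, this number depends only on $y$, and we
write it $\chi(y)$. Dividing, we find that
\begin{equation}\label{circle}
 \sigma/\sigma'\text{ has monodromy }\chi(\sigma)/\chi(\sigma')
 \text{ along each orbit where it is defined.}
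\end{equation}
For the circle of $\mu\in\Lambda$ acting on $\Gr$, with the equivalence (G2),
write $\chi_\lambda(\mu)=\chi(t^\lambda)$. Thus
$\chi_\lambda\in\Hom(\Lambda,k^\times)=H^2_T(\mathrm{pt},k^\times)$ is the class
of the equivariant gerbe at $t^\lambda$.

\begin{lem}\label{orbits}
We have $\chi_\lambda=\kappa(\lambda,\cdot)^{\pm1}$. The orbit $\Gr^\lambda$
carries a nonzero twisted equivariant local system if and only if
$\lambda\in\Lambda_Q$. In that case each one is a sum of copies of a single
$\cL_\lambda$ of rank one.
\end{lem}

\begin{proof}
On the copy $(\mu,\lambda)$ of $D^2$ in the convolution diagram, the second factor
is twisted by the $T$-torsor $\mathcal O(\mu\Delta)$. This torsor has a section
over $D^2$. It also has a natural section off the diagonal, which is the one used
in factorization. The two differ by $\mu(x-y)^{\pm1}$. Hence
$\ell_\mu\boxtimes\ell_\lambda$ has monodromy $\chi_\lambda(\mu)^{\pm1}$ relative
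to a section of $\cG_1\tb\cG_1$ over $D^2$. By (G3) this monodromy is
$\kappa(\mu,\lambda)$.

Let $J$ be the stabilizer of $t^\lambda$. By (A), restriction to $T$ embeds
$H^2_J(\mathrm{pt},k^\times)=\Hom(\pi_1J,k^\times)$ in $\Hom(\Lambda,k^\times)$.
So the equivariant gerbe on $\Gr^\lambda$ is trivial if $\chi_\lambda=1$, and then
equivariant local systems are vector spaces because $J$ is connected. Conversely,
a nonzero equivariant sheaf at $t^\lambda$ trivializes the local system
$\chi_\lambda$ on $T$.
\end{proof}

\subsection*{Values on coroots}

Fix a root $\alpha$ with its homomorphism $\mathrm{SL}_2\to G$. View a point of
$D^{(e)}$ as a monic polynomial $p$ of degree $e$. For $u\in\C$, the matrices
\[
 g(p,u)=\begin{pmatrix}p&u\\0&p^{-1}\end{pmatrix},\qquad
 h(p,u)=\begin{pmatrix}1&0\\up^{-1}&1\end{pmatrix}
\]
define points of the grassmannian over $p$. If $u\ne0$, then $g(p,u)$ and
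$h(p,u^{-1})$ are the same point, as they differ by right multiplication by
$\left(\begin{smallmatrix}0&-u\\u^{-1}&p\end{smallmatrix}\right)$. Choose sections
$\sigma_e$ and $\sigma_e'$ of the gerbe along $g$ and $h$, over the contractible
space $D^{(e)}\times\C$.

For $e=1$ and $p$ fixed, $g$ and $h$ are the two charts of a projective line
$\mathbb P_\alpha\subset\Gr$ joining $t^{\check\alpha}$ to $t^0$. The torus $T$
scales the coordinate of $g$ by $\alpha$. Let $q_\alpha$ be the monodromy of
$\sigma_1/\sigma_1'$ in this coordinate. It is the class of the gerbe in
$H^2(\mathbb P_\alpha,k^\times)=k^\times$.

\begin{lem}\label{coroot}
We have $q_\alpha=Q(\check\alpha)$.
\end{lem}

\begin{proof}
If $p=p_1p_2$ has distinct roots $x_1,x_2$, then factorization sends $g(p,u)$ to
\[
 \bigl(g(p_1,u(x_1-x_2)),\ g(p_2,u(x_2-x_1))\bigr).
\]
It treats $h(p,u)$ in the same way, with $u$ divided by $\pm(x_1-x_2)$ instead.
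Take $u=1$, let $p$ go once around the discriminant, and compare monodromies in
\[
 \sigma_1^{(2)}/\sigma_1'^{(2)}
 =(\sigma_1^{(2)}/\sigma_2)\,(\sigma_2/\sigma_2')\,(\sigma_2'/\sigma_1'^{(2)}).
\]
The left side gives $q_\alpha$, since each of $\pm(x_1-x_2)$ makes a half turn.
The middle factor gives $1$, since it is defined on all of $D^{(2)}$. In each
outer factor we may deform $u$ to $0$, obtaining $Q(\check\alpha)$ and
$Q(0)^{-1}=1$.
\end{proof}

Let $r_\alpha$ be the order of $Q(\check\alpha)$. It is invariant under the Weyl
group $W$, because $W$ permutes the lines $\mathbb P_\alpha$ through the connected
group $G$. Applying \eqref{circle} to $\mathbb P_\alpha$ gives
\[
 \kappa(\check\alpha,\mu)=Q(\check\alpha)^{\pm\pair{\alpha}{\mu}}.
\]
So $r_\alpha\check\alpha\in\Lambda_Q$ if $r_\alpha$ is finite, and $\alpha$
vanishes on $\Lambda_Q$ otherwise. In particular, the roots with $r_\alpha$ finite
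form a union of irreducible components. Let $\alpha_i$ ($i\in I$) be the simple
roots among them, and put
\[
 r_i=r_{\alpha_i},\qquad \gamma_i=r_i\check\alpha_i,\qquad
 \Pi=\{\gamma_i\mid i\in I\}.
\]
The $\alpha_i$ are linearly independent on $\Lambda_Q$. They cut out the monoid
$\Lambda_Q^+$ of its dominant elements, which therefore generates $\Lambda_Q$.

\begin{defn}
The group $\check G_Q$ is the pinned split reductive $k$-group whose maximal torus
$\check T$ has character lattice $\Lambda_Q$, with roots $r_\alpha\check\alpha$
and coroots $\alpha/r_\alpha$ for $r_\alpha$ finite.
\end{defn}

That this is a root datum will also follow from Theorem~\ref{absolute}.

\section{Frames}\label{frames}

Let $\mathcal P$ be the groupoid of sections of $\cG_1$ over the copies of $D$
with labels in $\Lambda_Q$. Since $\kappa$ is trivial on $\Lambda_Q$, a product
$\ell_1\boxtimes\dots\boxtimes\ell_n$ of such sections extends uniquely over
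$D^n$. Its restriction to the main diagonal defines
$\ell_1\otimes\dots\otimes\ell_n$, and (G1) makes $\mathcal P$ symmetric monoidal.
If $\ell$ has label $\lambda$, the symmetry of $\ell\otimes\ell$ is $Q(\lambda)$,
by the definition of $Q$.

\begin{defn}
A \emph{frame} on $D$ is a $k^\times$-linear symmetric monoidal functor $\tau$
from $\mathcal P$ to one-dimensional super vector spaces. A \emph{box} in $X^n$ is
a product of discs, any two of which are equal or disjoint. A frame on a box is a
frame on each of its distinct discs.
\end{defn}

A frame on $D$ can be prescribed freely, with parity $\epsilon$, on objects whose
labels form a basis of $\Lambda_Q$. So frames exist, any two are isomorphic, and
their automorphism group is $\Hom(\Lambda_Q,k^\times)=\check T(k)$.

Let $\Gr_Q\subset\Gr_T$ be the union of the copies of $X^n$ labelled by
$\Lambda_Q^n$. Over a box, a frame trivializes $\cG_n$ on $\Gr_Q$: send the
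extension of $\ell_1\boxtimes\dots\boxtimes\ell_n$ to the line
$\bigotimes\tau(\ell_i)$ and forget its parity. These rules agree where two copies
meet, because $\tau$ is symmetric monoidal. The trivializations respect
factorization. Exchanging factors with labels $\lambda,\mu$ changes them by the
sign $(-1)^{\epsilon(\lambda)\epsilon(\mu)}$.

For a $k$-group $H$, let $\Fact(H)$ be the subsheaf of the constant sheaf $H(k)^n$
on $X^n$ whose stalk at $x$ consists of the $(h_i)$ with $h_i=h_j$ whenever
$x_i=x_j$. Frames on boxes are the local sections of a $\Fact(\check T)$-gerbe,
the gerbe of multiplicative trivializations of $\cG_n$ on $\Gr_Q$. This is the
gerbe $\cZ_n$ of the theorem. We reduce it to the center in
Section~\ref{relative}.

\part{The twisted Satake equivalence}

Until Section~\ref{relative}, every base $S$ maps to a box with a fixed frame
$\tau$.

\section{The fiber functor}

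Consider the maps $\Gr_G\xleftarrow{b}\Gr_B\xrightarrow{\pi}\Gr_T$, the section
$i$ of $\pi$, and their analogues $b',\pi',i'$ for $B'$. Since $\pi$ is a
deformation retraction, the gerbe on $\Gr_B$ is pulled back from $\Gr_T$. For
$K\in\mathbf D(S)$, the fiber functor is
\[
 F(K)=\pi_!b^*K[-\pair{2\rho}{\nu}]\quad\text{on the part of total label }\nu.
\]
On each fiber $\Gr_T^m$ this complex is $T^m$-equivariant, so it is supported on
$\Gr_Q$ by Lemma~\ref{orbits}. Untwist it by $\tau$ and push it forward to $S$
along the map from its support, which is finite. The result is an ordinary complex
$\omega(K)=\bigoplus_\nu\omega^\nu(K)$ on $S$.

The next lemma is Braden's theorem \cite{Br}; see also \cite{GM}. We give a local
proof, which makes it clear that the twist is harmless.

\begin{lem}\label{braden}
We have $\pi'_*b'^!K\cong\pi_!b^*K$. Both functors commute, by their natural
comparison maps, with base change in $S$ and with tensoring by complexes from $S$.
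\end{lem}

\begin{proof}
Near a fixed point $y$, embed $Y_d$ equivariantly in $E^+\times E^-\times E^0$.
Here the cocharacter of (A) has positive weights on the vector space $E^+$ and
negative weights on $E^-$, and it acts trivially on $E^0$, which includes the
base. Then $\Gr_B$ is given by $v^-=0$ and $\Gr_{B'}$ by $v^+=0$. By (C), we must
show that
\[
 i'^*b'^!K\longrightarrow i'^*b'^!b_*b^*K=i^!b^*K
\]
is an isomorphism at $y$. This question is local, so the gerbe may be taken
trivial. Passing to a cone, we may assume that $K$ vanishes on $\{v^-=0\}$. We
must then show that $\varinjlim H^*(U\setminus\{v^+=0\},K)=0$, where $U$ runs over
the neighborhoods of $y$.

Take $U=\{|v^+|\le\varepsilon\}\times\{|v^-|\le\delta\}\times C$, with $C$
compact. The flow of $\mathbb R_{>0}$ retracts each compact set
$U\cap\{|v^+|\ge\varepsilon'\}$ onto the face $|v^+|=\varepsilon$. The fibers are
intervals on which $K$ is constant. So $H^*(U\setminus\{v^+=0\},K)$ is the
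cohomology of that face. As $\delta$ and $C$ shrink, this tends to the cohomology
of a sphere inside $\{v^-=0\}$, which is zero.

The last assertion holds for $\pi_!b^*$ by proper base change and the projection
formula. The isomorphism just constructed is built from adjunction maps, so it
intertwines the comparison maps.
\end{proof}

\begin{prop}\label{fiber}
The functor $\omega$ is t-exact and conservative. If $S$ lies over one diagonal
stratum, then $\omega(K)$ is locally constant if and only if $K$ is locally
constant along $S$.
\end{prop}

\begin{proof}
Let $K$ lie in perverse degrees $\le0$. Stratify $S$ so that each stratum $Z$ lies
over a diagonal stratum and $K$ is locally constant on each $Z\times\Gr^\lambda$.
(Here $\lambda$ is a coweight of $G^m$.) On this set $K$ lies in degrees
$\le-\dim Z-\pair{2\rho}{\lambda}$. By (A), taking cohomology with compact
supports over $\Gr_B^\nu\cap\Gr^\lambda$ raises degrees by at most
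$\pair{2\rho}{\lambda-\nu}$. So $\omega(K)|_Z$ lies in degrees $\le-\dim Z$, and
$\omega$ is right t-exact. The same estimate for $B'$ and the inverse gerbe gives
left t-exactness, by Lemma~\ref{braden} and Verdier duality.

For the rest we may assume that the grassmannian is $S\times\Gr^m$. Let
$\Gr^\lambda$ be a maximal orbit meeting the support of $K$. The $\lambda$-summand
of $\omega(K)$ is then a shift of $K|_{S\times t^\lambda}$, so it is nonzero. If
it is locally constant, so is $K$ on $S\times\Gr^\lambda$. The extension by zero
of this restriction has locally constant $\omega$. Pass to the cone and use
induction on the number of orbits. The converse follows from (B) and base change.
\end{proof}

In particular, $K$ is perverse if and only if $\omega(K)$ is, and $\omega$ is
exact and faithful on $\Sph(S)$.

\section{Convolutions}\label{convolutions}

For $\cF\in\Sph(S)$ and $\cF'\in\Sph(S')$, the outer convolution is
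$\cF*\cF'=\mathrm m_*(\cF\tb\cF')\in\mathbf D(S\times S')$. Over the disjoint
locus it is $\cF\boxtimes\cF'$.

Work locally on $S\times S'$, and choose a coordinate on each disc. Translation by
$s$ in a small disc $\Sigma\ni0$ acts on the grassmannian and the arc group. By
(B), it lifts uniquely to the equivariant gerbe and to its trivialization by
$\tau$. So we obtain a family $\cF'_s$ over $S'\times\Sigma$, placed at the points
$y+s$, with $\omega(\cF'_s)=\pr^*\omega(\cF')$.

Let $\Omega\subset S\times S'\times\Sigma$ be the open set where $x$ and $y+s$ are
disjoint. Its fibers over $S\times S'$ are complements of finite sets in $\Sigma$,
so they are nonempty and connected. For perverse sheaves $M,M'$ on $S\times S'$,
the complex $R\cHom(M,M')$ lies in degrees $\ge0$ and commutes with $\pr^*$. Hence
\begin{equation}\label{rigid}
 \Hom(M,M')=\Hom_{S\times S'\times\Sigma}(\pr^*M,\pr^*M')
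 =\Hom_\Omega(\pr^*M,\pr^*M').
\end{equation}

\begin{prop}\label{conv}
The complex $\cF*\cF'$ is perverse. There are unique natural isomorphisms
\[
 c\colon\omega(\cF*\cF')\cong\omega(\cF)\boxtimes\omega(\cF')
\]
that restrict to the K\"unneth isomorphism over the disjoint locus and commute
with every base change that keeps $\cF$ and $\cF'$ perverse up to shift. They are
associative and respect the gradings.
\end{prop}

\begin{proof}
We first show that $\omega(\cF*\cF'_s)$ is locally constant along $\Sigma$. By
base change, we may assume that $S$ and $S'$ are points. The complex is then the
direct image with compact supports of $\cF\tb\cF'_s$ from $\mathrm m^{-1}(\Gr_B)$
to $\Sigma$. Partition this space according to the orbit $\Gr_B^\nu$ that contains
the first modification. Each part is a bundle over $\Gr_B^\nu\times\Sigma$, with
structure group $L^+B$ and with fiber the space $\Gr_B$ at $y$. Since $\cF'$ is
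equivariant, integrating along the fibers gives $\cF\otimes E$, with $E$ locally
constant on $\Gr_B^\nu\times\Sigma$. By (B) this is a pullback from $\Gr_B^\nu$,
so its direct image on $\Sigma$ is constant. This proves the claim.

By (B), it follows that $\omega(\cF*\cF'_s)=\pr^*\omega(\cF*\cF')$. Over $\Omega$,
the K\"unneth isomorphism identifies this complex with
$\pr^*(\omega(\cF)\boxtimes\omega(\cF'))$. Restricting to local sections of
$\Omega\to S\times S'$ shows that $\omega(\cF*\cF')$ is perverse, and so is
$\cF*\cF'$. By \eqref{rigid}, the isomorphism over $\Omega$ descends to an
isomorphism $c$ with the required properties.

Suppose that $c'$ is another such family. Applied to $(\cF,\cF'_s)$, the maps $c$
and $c'$ agree over $\Omega$. By \eqref{rigid} they agree everywhere, in
particular at $s=0$. So $c$ is unique, and the local constructions glue.
Associativity holds where all three supports are disjoint. It follows in general
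by the same argument, translating two of the factors independently.
\end{proof}

\section{Absolute twisted Satake: standard objects}

Fix $x\in D$, and write $\Sph_x$ for the category over $x$. We call $\nu$ a
\emph{weight} of $V\in\Sph_x$ if $\omega^\nu(V)\ne0$. For
$\lambda\in\Lambda_Q^+$, let $j$ be the inclusion of $\Gr^\lambda$, and set
\[
 V_\lambda=j_{!*}\cL_\lambda[\pair{2\rho}{\lambda}],\qquad
 \Delta_\lambda=\pH\bigl(j_!\cL_\lambda[\pair{2\rho}{\lambda}]\bigr).
\]
By Lemma~\ref{orbits}, the $V_\lambda$ are the simple objects, and
$\End V_\lambda=k$. The object $\Delta_\lambda$ has $V_\lambda$ as its only simple
quotient. By (A), the weights of both are $\le\lambda$. For $w\in W$, the weight
$w\lambda$ occurs in both exactly once. Indeed $\pi_!b^*=i^!b^*$ is local, and
near $t^{w\lambda}$ both sheaves are shifted local systems of rank one on a smooth
variety.

If no weight of $V$ is $>\lambda$, then $\Gr^\lambda$ is open in
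$\overline{\Gr^\lambda}\cup\operatorname{supp}V$. In that case adjunction gives
\begin{equation}\label{universal}
 \Hom(\Delta_\lambda,V)\cong\omega^\lambda(V).
\end{equation}

\begin{prop}\label{weights}
The weights of $\Delta_\lambda$ lie in $\lambda-\N\Pi$. If
$0<mr_i<\pair{\alpha_i}{\lambda}$, then $\lambda-m\gamma_i$ occurs with
multiplicity one.
\end{prop}

\begin{proof}
Let $\sigma_\nu$ be a section of the gerbe over $\Gr_B^\nu$. On
$Z=\Gr_B^\nu\cap\Gr^\lambda$, put $\cL=\cL_\lambda/\sigma_\nu$. By t-exactness,
\[
 \omega^\nu(\Delta_\lambda)\cong H_c^{\pair{2\rho}{\lambda-\nu}}(Z,\cL).
\]
We may assume that $\lambda-\nu=\sum n_\alpha\check\alpha$, summed over the simple
roots, with $n_\alpha\ge0$.

Fix a simple root $\alpha$, and let $S^1$ act on $\Gr$ through the corresponding
fundamental coweight of the adjoint torus. Since $\Gr$ is paved by affine spaces,
$H^2(S^1\times\Gr,k^\times)=H^2(\Gr,k^\times)$. So there is an equivalence
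$a^*\cG\cong\pr^*\cG$, and we may use \eqref{circle}.

By (G3), translation by $t^\mu$ preserves the gerbe up to equivalence. So for a
simple root $\beta$, the gerbe has class $Q(\check\beta)$ on the line
$t^\mu\mathbb P_\beta$, by Lemma~\ref{coroot}. Applying \eqref{circle} to this
line shows that $\chi(t^{\mu+\check\beta})/\chi(t^\mu)$ is $Q(\check\alpha)$ if
$\beta=\alpha$, and $1$ otherwise. Join $t^\nu$ to $t^\lambda$ by a chain of such
lines. We find that the monodromy of $\cL$ along the orbits of the circle is
\[
 \chi(t^\lambda)/\chi(t^\nu)=Q(\check\alpha)^{n_\alpha}.
\]
If this is not $1$, then $H_c^*(S^1\times Z,a^*\cL)=0$ by the K\"unneth formula.
But the automorphism $(s,z)\mapsto(s,sz)$ identifies this group with
$H^*(S^1)\otimes H_c^*(Z,\cL)$. So $\nu$ can be a weight only if
$Q(\check\alpha)^{n_\alpha}=1$ for every simple $\alpha$. This is the first
assertion.

Now let $\alpha=\alpha_i$, $l=mr_i$ and $\nu=\lambda-l\check\alpha$. We compute
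$Z$. Let $N$ be the unipotent radical of $B$, and let $t^\nu u\in Z$ with
$u\in N(\C(\!(t)\!))$. Choose an irreducible representation of $G$ whose highest
weight $\eta$ vanishes on $\check\alpha$ and on no other simple coroot. Let $e$ be
its highest weight vector. Since $t^\nu u\in\Gr^\lambda$, the vector
$u^{-1}t^{-\nu}e$ has a pole of order at most
$\pair{\eta}{\lambda}=\pair{\eta}{\nu}$. So $u^{-1}e$ is regular. The orbit $Ne$
is closed and isomorphic to $N/N_{-\alpha}$. Hence, modulo $N(\C[\![t]\!])$, we
have $u=u_{-\alpha}(f)$ with $f\in\C(\!(t)\!)/\C[\![t]\!]$.

Let $f$ have a pole of order $d\ge0$. The elementary divisors of a $2\times2$
matrix show that $t^\nu u_{-\alpha}(f)$ lies in the orbit of
$\nu+d'\check\alpha$, where $d'=\max(d,-\pair{\alpha}{\nu})$. This coweight is in
$W\lambda$ exactly when $d'=l$ or $d'=l-\pair{\alpha}{\lambda}$. Since
$l<\pair{\alpha}{\lambda}$, the second value is negative, and
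$-\pair{\alpha}{\nu}<l$. So the condition is $d=l$, and
$Z\cong\C^\times\times\C^{l-1}$. An orbit of the circle generates $\pi_1(Z)$, and
$Q(\check\alpha)^l=1$. So $\cL$ is trivial, and its top cohomology with compact
supports is a line.
\end{proof}

\begin{cor}\label{ext}
We have $\Ext^1(V_\lambda,V_\mu)=0$ if $\mu=\lambda$ or $\mu-\lambda\notin\Z\Pi$.
Hence $\Sph_x$ is a direct sum of subcategories indexed by $\Lambda_Q/\Z\Pi$, each
having its weights in one coset.
\end{cor}

\begin{proof}
Verdier duality inverts the gerbe and preserves $\Lambda_Q$ and $\Pi$. So we may
assume that $\mu\not>\lambda$. By \eqref{universal}, the map
$\Delta_\lambda\to V_\lambda$ lifts to any given extension. The kernel of this map
does not have the weight $\mu$, so it maps to zero in $V_\mu$. The lift therefore
splits the extension.
\end{proof}

\section{Absolute twisted Satake: the dual group}

By Proposition~\ref{conv}, $\omega$ is a monoidal functor on $\Sph_x$. Let
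$H_\tau=\Aut^\otimes(\omega)$. The grading gives a homomorphism
$\check T\to H_\tau$.

By Proposition~\ref{fiber} and (B), every $V\in\Sph_x$ has a unique extension
$\tilde V\in\mathbf D(D)$ with $\omega(\tilde V)$ constant. This identifies the
categories $\Sph_x$ for all $x\in D$, compatibly with convolution and with $c$. So
$H_\tau$ does not depend on $x$.

\begin{thm}\label{absolute}
The functor $\omega$ is an equivalence $\Sph_x\cong\Rep(H_\tau)$. The group
$H_\tau$ is connected and reductive. It has maximal torus $\check T$ and the root
datum of $\check G_Q$.
\end{thm}

\begin{proof}
\emph{Step 1: Tannakian duality.}
The perverse sheaf $\tilde V*\tilde V'[2]$ over $D^2$ has constant $\omega$. So it
has no subobject or quotient supported over the diagonal, and it is the minimal
extension of $\tilde V\boxtimes\tilde V'[2]$. Exchanging the factors and
restricting to $(x,x)$ gives $V*V'\cong V'*V$.

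The effect of this map on $\omega$ can be read off away from the diagonal. On
weights $\nu,\nu'$ it is the usual flip times
\[
 (-1)^{\epsilon(\nu)\epsilon(\nu')+\pair{2\rho}{\nu}\pair{2\rho}{\nu'}},
\]
where the two terms come from the frame and from the shifts. Both $\epsilon$ and
$2\rho$ are even on $\Pi$. By Corollary~\ref{ext}, we may therefore alter the
commutativity isomorphism so as to remove this sign.

We now use \cite[Proposition 1.20 and Theorem 2.11]{DM}. Suppose that an exact
faithful $k$-linear functor $\omega$ to finite-dimensional vector spaces carries a
product, with its associativity and commutativity isomorphisms, to the usual ones.
Suppose also that there is a unit of rank one and that all objects of rank one are
invertible. Then the category is rigid and equivalent to
$\Rep(\Aut^\otimes\omega)$. In our case an object of rank one is a $V_\lambda$
with $W\lambda=\{\lambda\}$, and $V_{-\lambda}$ is its inverse. This proves the
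first assertion.

\emph{Step 2: the reductive quotient.}
In characteristic zero, a tensor product of semisimple representations is
semisimple. So the semisimple objects form $\Rep(R)$ for a quotient $R$ of
$H_\tau$ with pro-unipotent kernel. The product $V_\lambda\otimes V_\mu$ has
greatest weight $\lambda+\mu$, so it contains $V_{\lambda+\mu}$. As $\Lambda_Q^+$
is finitely generated, $R$ has a faithful representation. As $\Lambda_Q$ is
torsion-free, $R$ has no nontrivial finite quotient. So $R$ is a connected
reductive group, and $H_\tau$ is connected.

Over $\bar k$, choose a maximal torus $T'$ of $R$ containing the image of
$\check T$. Choose a Weyl chamber whose closure contains the cocharacter $2\rho$
of $\check T$. The highest weight of $V_\lambda$ maximizes the pairing with
$2\rho$, so it restricts to $\lambda$. Restriction is thus an additive bijection
$X^*(T')^+\to\Lambda_Q^+$. It follows that $\check T=T'$. (This argument is from
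\cite[\S4.3]{FL}.)

The differences $\lambda-\nu$, where $\nu$ is a weight of $V_\lambda$, generate
the same monoid as the simple roots of $R$. They lie in $\N\Pi$ by
Proposition~\ref{weights}. They include $\lambda-s_i\lambda$, which for suitable
$\lambda$ is a positive multiple of $\gamma_i$. So the simple roots of $R$ are
$\beta_i=m_i\gamma_i$, for positive integers $m_i$. The simple coroots cut out
$\Lambda_Q^+$, so they are positive multiples of the $\alpha_j$. Since
$\pair{\check\beta_i}{\beta_i}=2$, we get $\check\beta_i=\alpha_i/(m_ir_i)$.

\emph{Step 3: each $m_i$ is $1$.}
Suppose that $m=m_i>1$. Choose $\lambda\in\Lambda_Q^+$ with
$\pair{\alpha_i}{\lambda}>r_i$. Let $\mathfrak h$ be the Lie algebra of an
algebraic quotient of $H_\tau$ that maps onto $R$ and acts on $\Delta_\lambda$ and
$\Delta_{m\lambda}$. Let $v$ and $v'$ be nonzero vectors of these representations,
of weights $\lambda$ and $m\lambda$.

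The vector $v$ generates $\Delta_\lambda$ under $\mathfrak h$. A weight vector of
$\mathfrak h$ preserves the line $kv$ unless its weight is in
$-\N\Pi\setminus\{0\}$. By the Poincar\'e--Birkhoff--Witt theorem,
$\Delta_\lambda$ is therefore spanned by monomials in vectors of those weights,
applied to $v$. By Proposition~\ref{weights}, $\lambda-\gamma_i$ is a weight of
$\Delta_\lambda$. So there is an $f\in\mathfrak h$ of weight $-\gamma_i$ with
$fv\ne0$.

The vector $f^m(v^{\otimes m})$ is nonzero, because its component of multidegree
$(\lambda-\gamma_i,\dots,\lambda-\gamma_i)$ is $m!\,(fv)^{\otimes m}$. By
\eqref{universal} there is a map $\Delta_{m\lambda}\to\Delta_\lambda^{\otimes m}$
sending $v'$ to $v^{\otimes m}$. Hence $f^mv'\ne0$. This vector has weight
$m\lambda-\beta_i$.

Since $\gamma_i=\beta_i/m$ is not a root of $R$, the image of $f$ in $\Lie R$ is
zero. So $f^mv'$ maps to zero in $V_{m\lambda}$. But $m\lambda-\beta_i$ is also a
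weight of $V_{m\lambda}$. It therefore occurs at least twice in
$\Delta_{m\lambda}$, contrary to Proposition~\ref{weights}.

Thus $R$ has simple roots $\gamma_i$ and simple coroots $\alpha_i/r_i$. As
$r_\alpha$ is $W$-invariant, $R$ has the root datum of $\check G_Q$.

\emph{Step 4: semisimplicity.}
It remains to show that $H_\tau=R$. For simple $V$ and $V'$ we have
$\Ext^1(V,V')=\Ext^1(V\otimes V'^*,V_0)$, and $V\otimes V'^*$ is semisimple. So it
suffices to show that $\Ext^1(V_\mu,V_0)=0$. By Corollary~\ref{ext} we may assume
that $\mu\in\Z\Pi$. This is the root lattice of $R$, so $0$ is a weight of
$V_\mu$. By Weyl's character formula, $V_\lambda$ then occurs in
$V_\mu\otimes V_\lambda$ for $\lambda$ far from the walls. Hence
$\Ext^1(V_\mu,V_0)$ is a summand of
\[
 \Ext^1(V_\lambda\otimes V_\lambda^*,V_0)=\Ext^1(V_\lambda,V_\lambda),
\]
which vanishes by Corollary~\ref{ext}.
\end{proof}

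\section{Endomorphisms of the fiber functor}

We return to an arbitrary base $S$. Fix $Y=Y_d$, and let $\Sph^Y(S)$ be the
category of spherical sheaves supported on it. Let $\Gamma$ be a finite type
quotient of $L^+G$ acting on $Y$, and let
$p\colon\mathcal Y=[\Gamma\backslash Y]\to S$ be the quotient stack. Let $Y'$ be
the part of $\Gr_{B'}$ that lies over both $Y$ and $\Gr_Q$. The map
$q\colon Y'\to\mathcal Y$ is representable and of finite type. The frame gives a
twisted local system $\pi'^*\tau$ of rank one on $Y'$. Set
\[
 P=q_!\bigl(\pi'^*\tau[\pair{2\rho}{\nu}+2\dim(\Gamma/S)]\bigr).
\]
By Lemma~\ref{braden} and adjunction, for $K$ supported on $Y$ we have
\[
 \omega(K)=p_*R\cHom(P,K).
\]
So $\omega$ has the left adjoint $M\mapsto P\otimes p^*M$. This adjoint is right
t-exact, because $\omega$ is t-exact.

Let $\cA$ be the sheaf of algebras on $S$ associated with
$U\mapsto\End(P|_U)^{\mathrm{op}}$. As a sheaf, $\cA=H^0(\omega(P))$. It acts on
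$\omega(\cF)$ for every $\cF\in\Sph^Y(S)$. Here an action on a perverse sheaf $M$
means a homomorphism $\cA\to\cEnd(M)$.

By proper base change and Lemma~\ref{braden}, the objects $P$ and $\cA$ and this
action commute with base change. Over a disjoint locus $P$ is the outer product of
the corresponding objects for the two factors, and so are $\cA$ and its action. If
$Y$ is enlarged, the new $P$ restricts to the old one. So the new $\cA$ maps to
the old one, compatibly with the actions.

\begin{prop}\label{modules}
The functor $\omega$ is an equivalence from $\Sph^Y(S)$ to the category of
perverse sheaves on $S$ with an action of $\cA$.
\end{prop}

\begin{proof}
For $M$ perverse, put $LM=\pH(P\otimes p^*M)$. Then $L$ is left adjoint to
$\omega$ on perverse sheaves. We claim that $\omega(LM)$ is the free $\cA$-module
on $M$.

For each point $s\in S$, the complex $P_s$ lies in perverse degrees $\le0$. So the
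stalks $\omega(P_s)$ of $\omega(P)$ lie in degrees $\le0$. Tensoring with a
complex that lies in ordinary degrees $\le0$ is right t-exact for the perverse
t-structure. Lemma~\ref{braden} therefore gives
\[
 \omega(LM)=\pH(\omega(P)\otimes M)=\pH(\cA\otimes M).
\]
The comparison map $p_*R\cHom(P,P)\otimes M\to p_*R\cHom(P,P\otimes p^*M)$
commutes with precomposition. So $\cA$ acts here by multiplication, and the unit
of the adjunction is induced by $1\in\cA$.

If $M'$ is perverse, then $R\cHom(M,M')$ lies in degrees $\ge0$, and so
\[
 \Hom(\pH(\cA\otimes M),M')=\Hom(\cA,\cHom(M,M')).
\]
If $M'$ is an $\cA$-module, the $\cA$-linear maps on the two sides correspond.
Those on the right are the elements of $\Hom(M,M')$. This proves the claim.

It follows that $\Hom(LM,\cF)=\Hom_\cA(\omega(LM),\omega(\cF))$. Since $\omega$ is
exact and faithful, the counit $L\omega(\cF)\to\cF$ is surjective. So every $\cF$
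is the cokernel of a map $LM_1\to LM_0$, and the functor is fully faithful. Every
module is the cokernel of a map of free modules, so the functor is essentially
surjective.
\end{proof}

Write $H$ for $H_\tau$, taken on whichever disc is concerned. A
\emph{factorizable action} of $H$ on a perverse sheaf $M$ over $S$ is an action of
the pullback of $\Fact(H)$ that is algebraic on every germ. Since $H(k)$ is
Zariski dense in $H$, this is the same as a compatible system of algebraic actions
of $H^m$, one over each locus where the points separate into $m$ given groups.

\begin{prop}\label{local}
The functor $\omega$ is an equivalence from $\Sph(S)$ to the category of perverse
sheaves on $S$ with a factorizable action of $H$. The isomorphisms $c$ respect
these actions.
\end{prop}

\begin{proof}
Let $x$ be a point of the box with $m$ distinct coordinates. The object $\pH(P_x)$
represents $\omega$ on $\Sph^Y(x)$, so $\cA_x$ is the endomorphism algebra of this
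functor. By factorization and Theorem~\ref{absolute},
\[
 \cA_x=\prod_V\End_k(V).
\]
Here $V$ runs over the irreducible representations of $H^m$ whose sheaves are
supported on $Y$. So we have a homomorphism $\Fact(H)_x=H(k)^m\to\cA_x^\times$,
and its image spans $\cA_x$.

We check that these maps of stalks form a map of sheaves. For simple objects
$V_1,\dots,V_n$, let $K=\tilde V_1*\dots*\tilde V_n$. By Proposition~\ref{conv},
$\omega(K)$ is the constant sheaf $V_1\otimes\dots\otimes V_n$. At every point
$x'$, the group $\Fact(H)_{x'}$ acts on its stalk through the inclusion in
$H(k)^n$, because the monoidal structure at $x'$ is given by $c$.

Every simple object over any point is a fiber of such a $K$: put the unit object
in all but one position in each set of equal coordinates. Choose finitely many $K$
that account for all the simple objects supported in fibers of $Y$. Let $\cA'$ be
the algebra for a larger $Y$ that contains their supports. Given
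$h\in\Fact(H)_x$, extend its image in $\cA'_x$ to a local section $a$. Then $a$
acts on each constant sheaf $\omega(K)$ by a constant, which must be $h$. So for
all $x'$ near $x$, the elements $a$ and $h$ have the same image in $\cA_{x'}$.

We thus have a surjection of sheaves of algebras $k[\Fact(H)]\to\cA$, which we
pull back to $S$. It makes $\cA$-modules a full subcategory of the perverse
sheaves with a factorizable action.

Conversely, let $M$ have a factorizable action. The sheaf $\cEnd(M)$ is
constructible, so locally only finitely many irreducible representations of the
groups $H^m$ occur in its stalks. For $Y$ large enough, they are all among the
representations $V$ above. Then $k[\Fact(H)]\to\cEnd(M)$ factors through $\cA$, as
one checks on stalks. Both categories are stacks over $S$, so the first assertion
follows from Proposition~\ref{modules}.

Over the disjoint locus, $c$ respects the actions because $\cA$ is an outer
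product. In general, let $h$ be a local section of $\Fact(H)$, and apply $c$ to
$(\cF,\cF'_s)$. It commutes with $h$ over $\Omega$. By \eqref{rigid} it does so
everywhere, in particular at $s=0$.
\end{proof}

\section{Relative twisted Satake}\label{relative}

It remains to let the frame vary. For a frame $\tau$ on a disc, let $E_i(\tau)$ be
the root space of $\gamma_i$ in $\Lie H_\tau$. This line does not change when the
disc shrinks. An automorphism $t\in\check T(k)$ of $\tau$ acts on $H_\tau$ by
conjugation, and so on $E_i(\tau)$ by $\gamma_i(t)$. The $E_i$ therefore
trivialize the gerbe induced from $\cZ_n$ along
$\check T\to\check T_{\mathrm{ad}}$. In other words, they trivialize $\cZ_n$ over
the root lattice. As in \cite[\S IV.8]{Re}, this is what it means to define
$\cZ_n$ over the center of $\check G_Q$.

A choice of nonzero vectors in the $E_i(\tau)$ is a pinning of $H_\tau$, and so
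gives a unique isomorphism $H_\tau\cong\check G_Q$. Thus $H_\tau$ is the twist of
$\check G_Q$ by the $\check T_{\mathrm{ad}}(k)$-torsor of such choices.

\begin{defn}
An object of $\cZ_n\otimes\FRep_n(\check G_Q)$ assigns to each framed box a
perverse sheaf $M_\tau$ with a factorizable action of this twist of $\check G_Q$.
The assignment is compatible with restriction and functorial in $\tau$. Each
automorphism $t\in\Fact(\check T)$ of $\tau$ must act on $M_\tau$ through the
given action. Outer convolution is $M_\tau\boxtimes M'_\tau$, with the action
restricted along the inclusion of $\Fact$ on $X^{n+m}$ into the product of those
on $X^n$ and $X^m$.
\end{defn}

If $k$ is algebraically closed, then $\check T(k)\to\check T_{\mathrm{ad}}(k)$ is
surjective. The pinned frames then form a gerbe for $\Fact(Z(\check G_Q))$, and
the definition is the usual twist of $\FRep_n(\check G_Q)$ by that gerbe.

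\begin{thm}\label{main}
Let $G$ be a connected complex reductive group, $X$ a smooth complex curve and $k$
a field of characteristic zero. Let $\cG_n$ be a symmetric factorizable
$k^\times$-gerbe with quadratic form $Q$, equivariant as in
Section~\ref{setting}. For every $n$, the fiber functor induces an equivalence
\[
 \Sph(\cG_n)\cong\cZ_n\otimes\FRep_n(\check G_Q),
\]
and these equivalences are compatible with outer convolution.
\end{thm}

\begin{proof}
An isomorphism of frames induces isomorphisms of $P$, $\cA$ and $H_\tau$. These
are compatible with $k[\Fact(H_\tau)]\to\cA$, as one checks on stalks. An
automorphism $t$ of a frame acts on $P$, so it acts on $\omega(\cF)$ through a
section of $\cA$. On stalks this section is the image of $t\in\Fact(\check T)$.
Hence the functors $\omega$ for all frames define a functor from the left side to
the right side. Both sides are stacks on $X^n$. Over each framed box the functor
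is an equivalence that respects convolution, by Proposition~\ref{local}. The
isomorphisms $c$ are natural in the frame by their uniqueness. This proves the
theorem for analytically constructible sheaves.

Finally, take an algebraic stratification of $X^n$ that refines the diagonal one.
By Proposition~\ref{fiber}, $\cF$ is locally constant along its strata if and only
if $\omega(\cF)$ is. In that case only finitely many weights occur, so $\cF$ is
supported in a single $Y_d$. The equivalence therefore restricts to the
algebraically constructible objects.
\end{proof}

\part{Connections}\label{connections}

We close by comparing the argument with its predecessors.

\section{Relation to Reich's proof}

Reich first classifies the gerbes, using determinant line bundles. He develops
gluing by vanishing cycles and a d\'evissage to universally locally acyclic
sheaves. He constructs duals geometrically, proves semisimplicity with the
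decomposition theorem, and finds the roots by parabolic fiber functors and a case
analysis in rank one. Zhao \cite[Appendix C.3]{Zh} points out difficulties in this
argument, including its proof of semisimplicity.

Here the classification is replaced by the two facts about $Q$ that are needed,
Lemmas \ref{orbits} and \ref{coroot}. Both have counterparts in \cite{Re}.
Proposition~\ref{modules} and the translation argument replace the d\'evissage.
Duals come from the Tannakian criterion. Step~3 of Theorem~\ref{absolute} replaces
the rank one analysis. Reich also adapts the argument of \cite{FGV} that we use in
Step~4. We apply it only after the root datum is known, when it needs no further
geometry.

\section{Relation to later proofs}

The closest later proof is Zhao's \cite{Zh}, which builds on the formulation of
Gaitsgory--Lysenko \cite{GL}. It treats gerbes for a finite group and universally
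locally acyclic sheaves. It works over an arbitrary ground field, which our
topological argument does not. Zhao saw that a grading by $\Lambda_Q/\Z\Pi$ is
needed before Tannakian duality can be applied, and obtained it from equivariance
under the adjoint group. The first assertion of Proposition~\ref{weights} rests on
that idea. His paper proves semisimplicity by parity vanishing and also records a
proof, suggested by Gaitsgory, that avoids it. We therefore claim no novelty for
avoiding parity vanishing.

In the untwisted setting, detecting perversity by the fiber functor and applying
the Barr--Beck argument to it follow Fargues--Scholze
\cite[\S\S VI.7, VI.10]{FS}. Richarz \cite{Ri} finds the dual group without Levi
subgroups, by reconstructing it from its Grothendieck semiring. The theorem for
all untwisted perverse sheaves is due to Gaitsgory \cite[Appendix B]{Ga}.

To our knowledge, three steps are new here: the treatment of all perverse sheaves
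through the stalks of $\cA$, the use of translation for convolutions of arbitrary
sheaves, and the multiplicity argument of Step~3.

\section{The reduction to the center}

We defined the reduction of $\cZ_n$ by the root spaces $E_i$, whereas \cite{Re}
obtains one from the classification of gerbes. Nothing is lost by this. An
equivalence that lifts the fiber functor and respects convolution identifies
$H_\tau$ with the corresponding twist of $\check G_Q$. It therefore determines the
lines $E_i$, so ours is the only reduction for which such an equivalence exists.

If $k$ is algebraically closed, the choice is in any case immaterial. Two
reductions differ by a $\check T_{\mathrm{ad}}(k)$-torsor on $X$. This lifts to a
$\check T(k)$-torsor because $H_1(X,\Z)$ is free. So the two reductions are
related by an automorphism of $\cZ_n$, and they give equivalent twisted
categories.

\end{document}
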